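\documentclass[11pt]{article}
\usepackage[textwidth=6.2in,textheight=8.5in,centering]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem,float}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\chic}{\chi_{\mathrm c}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\tikzset{
  positive/.style={draw=blue,dash pattern=on 3pt off 2pt,line width=.7pt},
  negative/.style={draw=red,line width=.7pt},
  pospath/.style={draw=blue,dash pattern=on 4pt off 2.5pt,line width=2pt},
  negpath/.style={draw=red,line width=2pt},
  vertex/.style={circle,draw=black!65,fill=white,line width=.35pt,
                 minimum size=14pt,inner sep=.5pt,font=\footnotesize},
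  dot/.style={circle,draw=black!65,fill=white,minimum size=4pt,inner sep=0pt}}

\title{Signed bipartite planar graphs of girth $4k-2$\\
with no homomorphism to $C_{-2k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The negative girth of a signed graph is the least length of a cycle with
an odd number of negative edges. As a bipartite analogue of the
Jaeger--Zhang conjecture, Naserasr, Rollov\'a, and Sopena conjectured
that every signed bipartite planar graph of negative girth at least
$4k-2$ maps to the negative cycle $C_{-2k}$. This was known to fail for
$k=2$. We show that it fails for every $k\ge2$, by constructing signed
bipartite planar graphs of girth $4k-2$ with circular chromatic number
at least $(12k-4)/(6k-5)$. Together with a recent upper bound of
Naserasr, this shows that the negative girth needed to guarantee a
homomorphism to $C_{-2k}$ is exactly $4k$.
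\end{abstract}

\section{Introduction}\label{sec:introduction}

In a signed graph, every edge is either positive or negative. The sign
of a path or cycle is the product of the signs of its edges, and the
\emph{negative girth} is the least length of a negative cycle. To
\emph{switch} a vertex is to change the sign of every edge at that
vertex. A \emph{homomorphism} from one signed graph to another is a
vertex map which, after some vertices of the first graph have been
switched, sends every edge to an edge of the same sign. We write
$C_{-\ell}$ for the cycle of length $\ell$ with exactly one negative
edge.

The Jaeger--Zhang conjecture~\cite{J1984,Z2002} asserts that every planar
graph of odd girth at least $4m+1$ maps to $C_{2m+1}$. The case $m=1$ is
Gr\"otzsch's theorem, and the other cases are open. Among signed
bipartite graphs, the role of odd cycles is taken by negative even
cycles. This led Naserasr, Rollov\'a, and Sopena to the following
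analogue.

\begin{conjecture}[\cite{NRS2015}]\label{conj:NRS}
For $k\ge2$, every signed bipartite planar graph of negative girth at
least $4k-2$ admits a homomorphism to $C_{-2k}$.
\end{conjecture}

The case $k=2m+1$ would imply the Jaeger--Zhang conjecture for
$C_{2m+1}$; we recall the reason in Section~\ref{sec:concluding}.
Charpentier, Naserasr, and Sopena~\cite{CNS2020} proved the conclusion
for negative girth at least $8k-2$. Li, Naserasr, Wang, and
Zhu~\cite{LNWZ2024} lowered this to $6k-2$, and Li, Shi, Wang, and
Wei~\cite{LSWW2024} obtained $6k-4$ for $k\le4$. Very recently, building
on work of Jafari~\cite{Jafari2026}, Naserasr~\cite{N2026} proved that,
for all $k\ge1$,
\begin{equation}\label{eq:upper}
\text{every signed bipartite planar graph of negative girth at least $4k$
maps to $C_{-2k}$.}
\end{equation}
Cycles in bipartite graphs have even length, so only the conjectured
value $4k-2$ remains to be decided.

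The question can be measured more finely by the circular coloring of
Naserasr, Wang, and Zhu~\cite{NWZ2021}. We use the sign convention
of~\cite{N2026,WZ2026}. For $r\ge2$, a \emph{circular $r$-coloring}
places the vertices on the circle $\R/r\Z$ so that the ends of a
negative edge are at distance at least $1$, while the ends of a positive
edge are at distance at most $r/2-1$. The \emph{circular chromatic
number} $\chic$ is the infimum of the values of $r$ for which this is
possible. A signed graph that maps to $C_{-2k}$ has
$\chic\le4k/(2k-1)$.

Counterexamples to Conjecture~\ref{conj:NRS} are known for $k=2$.
Naserasr, Pham, and Wang~\cite{NPW2022} found the first, and Naserasr and
Wang~\cite{NW2023} gave one with $\chic=14/5$. Such examples arise by
subdividing a simple planar signed graph with $\chic>4$, whose existence
was proved by Kardo\v{s} and Narboni~\cite{KN2021}. Subdividing the
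recent triangulation of Wang and Zhou~\cite{WZ2026}, which has $\chic=5$,
gives the value $20/7$. To our knowledge, the conjecture has been open
for every $k\ge3$.

We disprove it in all cases.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there is a signed bipartite planar graph $G_k$ on
$8k(k-1)(3k-1)+2$ vertices, with girth and negative girth $4k-2$, such
that
\[
 \chic(G_k)\ \ge\ \frac{12k-4}{6k-5}\ >\ \frac{4k}{2k-1}.
\]
In particular, $G_k$ has no homomorphism to $C_{-2k}$.
\end{theorem}

Combining this with~\eqref{eq:upper} determines the threshold.

\begin{corollary}\label{cor:threshold}
Let $k\ge2$ and let $g$ be even. Every signed bipartite planar graph of
negative girth at least $g$ maps to $C_{-2k}$ if and only if $g\ge4k$.
\end{corollary}

The plan of the proof comes from Wang and Zhou~\cite{WZ2026}. Given a
coloring with $r$ below the target value, they classify edges as long or
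short and compare the circular orders of neighboring faces. Fillings of
faces prevent certain marked edges from being long, while a copy of
$K_4$ forces one of those edges to be long. We carry out this plan with
paths of length $2k$ in place of edges. A path will be \emph{taut} when
its colors travel almost exactly halfway around the circle, and its
direction of travel replaces the circular order. The main new ingredient
is a filling that obstructs a taut path for both directions of a second,
parallel path. In place of $K_4$ we use a signed version of the
subdivided odd wheel with which DeVos showed that the Jaeger--Zhang bound
cannot be lowered; see~\cite{BKKW2004}.

Section~\ref{sec:construction} contains the construction and the proof
of Theorem~\ref{thm:main}, which uses none of the results quoted above.
In Section~\ref{sec:concluding} we describe a smaller counterexample and
the questions that remain.

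\section{The construction and its circular chromatic number}
\label{sec:construction}

\subsection{Taut paths and a filling}\label{subsec:filling}

Fix $k\ge2$. Every coloring considered in this subsection and the next
two is a circular $r$-coloring with
\begin{equation}\label{eq:range}
 \frac{4k}{2k-1}\le r<\frac{12k-4}{6k-5}.
\end{equation}
We divide all distances by $r/2-1$. The coloring then becomes a map
$\phi$ into $\R/2N\Z$, where $N=r/(r-2)$, and~\eqref{eq:range} becomes
\[
 N=2k-\eps,\qquad 0\le\eps<\tfrac23 .
\]
All congruences below are modulo $2N$.

For an edge traversed from $u$ to $v$, the coloring condition says that
there is a number $\Delta(uv)\in[-1,1]$ such that $\phi(v)-\phi(u)$ is
congruent to $\Delta(uv)$ if the edge is positive, and to $\Delta(uv)+N$
if it is negative. This number is unique, since $N>1$. The
\emph{displacement} $\Delta(W)$ of a path $W$ from $u$ to $v$ is the sum
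of these real numbers along $W$. Thus $|\Delta(W)|$ is at most the length
$|W|$, and
\begin{equation}\label{eq:displacement}
 \phi(v)-\phi(u)\equiv
 \begin{cases}
  \Delta(W) &\text{if $W$ is positive},\\
  \Delta(W)+N &\text{if $W$ is negative}.
 \end{cases}
\end{equation}
If we switch a vertex and add $N$ to its color, we obtain a coloring with
the same displacements.

The \emph{slack} of $W$ is $s(W)=|W|-|\Delta(W)|\ge0$. If
$\Delta(W)\ge0$ and $W'$ consists of the first $i$ edges of $W$, then
\begin{equation}\label{eq:initial}
 i-s(W)\le\Delta(W')\le i .
\end{equation}
If $\Delta(W)\le0$, the same bounds hold for $-\Delta(W')$. A path $W$ of
length $2k$ is \emph{taut} if $s(W)\le2\eps$. Equivalently,
\[
 N-\eps\le|\Delta(W)|\le N+\eps .
\]

We now define the filling. Let $P=p_0p_1\cdots p_{2k}$ be a path on the
boundary of a face of a signed plane graph, and switch so that all edges
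of $P$ are positive. Put
\[
 I=\{\,i: 0\le i\le 2k,\ i\not\equiv k \ (\mathrm{mod}\ 2)\,\}.
\]
To \emph{fill the face along $P$}, first draw in it a new path
$Q=q_0q_1\cdots q_{2k}$ of positive edges, with $q_0=p_0$ and
$q_{2k}=p_{2k}$. Place a new vertex $x$ in the new face bounded by
$P\cup Q$. Join $x$ to this boundary by internally disjoint paths of
length $2k-2$, called \emph{rays}, as follows:
\begin{itemize}[itemsep=1pt]
\item a negative ray to $p_i$ for each $i\in I$ with $i<k$;
\item a positive ray to $p_i$ for each $i\in I$ with $k<i<2k$;
\item a positive ray to $q_i$ for each $i\in I$ with $0<i<k$;
\item a negative ray to $q_i$ for each $i\in I$ with $i>k$.
\end{itemize}
Only the sign of a ray matters, not the signs of its individual edges.
There are $2k$ rays, one to each vertex of $P\cup Q$ whose index lies in
$I$; see Figure~\ref{fig:filling}. The number of new vertices is
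$(2k-1)+1+2k(2k-3)=4k(k-1)$.

The filling contains two \emph{inner paths} of length $2k$. The path
$P^*$ follows the ray from $x$ to $p_{k-1}$ and continues to $p_k$ and
$p_{k+1}$. The path $Q^*$ follows the ray from $x$ to $q_{k-1}$ and
continues to $q_k$ and $q_{k+1}$. They lie on the boundaries of two
different faces, namely the faces between consecutive rays that are
incident with $p_k$ and with $q_k$. We call these the \emph{middle
faces}.

\begin{figure}[H]
\centering
\begin{minipage}[c]{.48\textwidth}\centering
\begin{tikzpicture}
\foreach \i in {0,...,4}{
  \coordinate (p\i) at ({180-45*\i}:2.1);
  \coordinate (q\i) at ({180+45*\i}:2.1);}
\coordinate (x) at (0,0);
\fill[black!8] (x)--(p1)--(p2)--(p3)--cycle;
\fill[black!8] (x)--(q1)--(q2)--(q3)--cycle;
\draw[positive] (p0)--(p1)--(p2)--(p3)--(p4);
\draw[positive] (q0)--(q1)--(q2)--(q3)--(q4);
\draw[negpath] (x)--(p1);
\draw[negpath] (x)--(q3);
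\draw[pospath] (x)--(p3);
\draw[pospath] (x)--(q1);
\foreach \i in {0,...,4}{\node[vertex] at (p\i) {$p_\i$};}
\foreach \i in {1,...,3}{\node[vertex] at (q\i) {$q_\i$};}
\node[vertex] at (x) {$x$};
\end{tikzpicture}
\par\smallskip\footnotesize (a) $k=2$
\end{minipage}\hfill
\begin{minipage}[c]{.48\textwidth}\centering
\begin{tikzpicture}
\foreach \i in {0,...,6}{
  \coordinate (p\i) at ({180-30*\i}:2.1);
  \coordinate (q\i) at ({180+30*\i}:2.1);}
\coordinate (x) at (0,0);
\fill[black!8] (x)--(p2)--(p3)--(p4)--cycle;
\fill[black!8] (x)--(q2)--(q3)--(q4)--cycle;
\draw[positive] (p0)--(p1)--(p2)--(p3)--(p4)--(p5)--(p6);
\draw[positive] (q0)--(q1)--(q2)--(q3)--(q4)--(q5)--(q6);
\draw[negpath] (x)--(p0);
\draw[negpath] (x)--(p2);
\draw[negpath] (x)--(q4);
\draw[negpath] (x)--(q6);
\draw[pospath] (x)--(p4);
\draw[pospath] (x)--(q2);
\foreach \i in {0,...,6}{\node[vertex] at (p\i) {$p_\i$};}
\foreach \i in {1,...,5}{\node[vertex] at (q\i) {$q_\i$};}
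\node[vertex] at (x) {$x$};
\end{tikzpicture}
\par\smallskip\footnotesize (b) $k=3$
\end{minipage}
\caption{The filling along $P$. Thin lines are edges, and thick lines
are paths of length $2k-2$. Dashed blue means positive and solid red
means negative. The two middle faces are shaded.}
\label{fig:filling}
\end{figure}

\begin{lemma}\label{lem:girth}
If a signed plane graph is bipartite and has girth at least $4k-2$, then
so does the graph obtained by filling a face along a path of length $2k$.
\end{lemma}

\begin{proof}
The bipartition extends to $Q$, because $P$ and $Q$ have the same ends
and the same length. The ends of the rays on $P\cup Q$ have indices of
the same parity, so they lie in one class. As the rays have even length,
the bipartition extends to them as well.

A cycle through $x$ contains two rays and a path between their other
ends. These ends are distinct vertices of one class, so the cycle has
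length at least $2(2k-2)+2$. Any other new cycle consists of $Q$ and a
path $R$ from $p_0$ to $p_{2k}$ in the old graph. Either $R=P$, or
$R\cup P$ contains a cycle of the old graph. In both cases
$|R|\ge2k-2$, so the new cycle has length at least $4k-2$.
\end{proof}

\subsection{The construction}\label{subsec:construction}

We start with the \emph{frame} shown in Figure~\ref{fig:frame}. Its
vertices $z_0,\dots,z_{2k-2}$ are indexed modulo $2k-1$. Join each $z_i$
to $z_{i+1}$ by a path of length $2$ with exactly one negative edge.
These paths form a cycle, the \emph{rim}. Place a vertex $o$ inside the
rim, and join it to each $z_i$ by a path $S_i$ of $2k-2$ positive edges.

The frame is bipartite and has $4k(k-1)+2$ vertices. Its rim is a
negative cycle of length $4k-2$. Every other cycle contains two of the
paths $S_i$ and at least two edges of the rim. Hence its girth and
negative girth are both $4k-2$.

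Let $F_i$ be the face between $S_i$ and $S_{i+1}$. The \emph{marked path}
$W_i$ runs along the boundary of $F_i$, from $o$ through $S_{i+1}$ to
$z_{i+1}$ and then along the rim to $z_i$. It is a negative path of
length $2k$.

\begin{figure}[H]
\centering
\begin{tikzpicture}
\coordinate (o) at (0,0);
\foreach \i in {0,...,5}{\coordinate (z\i) at ({90-72*\i}:2.2);}
\foreach \i in {0,...,4}{\coordinate (m\i) at ({54-72*\i}:2.2);}
\foreach \i/\j in {0/1,1/2,2/3,3/4,4/5}{
  \draw[negative] (z\i)--(m\i);
  \draw[positive] (m\i)--(z\j);
  \draw[pospath] (o)--(z\i);
  \node[font=\footnotesize] at ({54-72*\i}:1.35) {$F_\i$};}
\foreach \i in {0,...,4}{
  \node[dot] at (m\i) {};
  \node[vertex] at (z\i) {$z_\i$};}
\node[vertex] at (o) {$o$};
\end{tikzpicture}
\caption{The frame for $k=3$, drawn with the conventions of
Figure~\ref{fig:filling}. The marked path $W_0$ goes from $o$ to $z_1$
and then along the rim to $z_0$.}
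\label{fig:frame}
\end{figure}

The graph $G_k$ is built in two rounds. In the first round, fill each
face $F_i$ along $W_i$. In the second round, take each filling from the
first round and fill its two middle faces along $P^*$ and $Q^*$,
respectively. There are $3(2k-1)$ fillings in all, so
\[
 |V(G_k)|=4k(k-1)\bigl(1+3(2k-1)\bigr)+2=8k(k-1)(3k-1)+2 .
\]
By Lemma~\ref{lem:girth}, $G_k$ is a signed bipartite plane graph whose
girth and negative girth are $4k-2$.

\begin{lemma}\label{lem:frame}
In every coloring of the frame satisfying~\eqref{eq:range}, some marked
path is taut.
\end{lemma}

\begin{proof}
Traverse $S_i$ from $o$ and put $\delta_i=\Delta(S_i)$, so that
$|\delta_i|\le2k-2$ and $\delta_i\equiv\phi(z_i)-\phi(o)$. The rim path
from $z_i$ to $z_{i+1}$ is negative and has length $2$.
By~\eqref{eq:displacement}, $\delta_{i+1}-\delta_i$ is therefore within
$2$ of an odd multiple of $N$. In particular,
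\[
 |\delta_{i+1}-\delta_i|\ge N-2 .
\]
Since $2k-1$ is odd, there is an $i$ such that $\delta_i$ and
$\delta_{i+1}$ are both nonnegative or both negative. One of these two
numbers, say $\delta_j$, then satisfies
\[
 |\delta_j|\le(2k-2)-(N-2)=\eps .
\]
The path $W_j$ is negative and goes from $o$ to $z_j$, so
$\Delta(W_j)+N\equiv\delta_j$. Thus $\Delta(W_j)$ is within $\eps$ of an
odd multiple of $N$. It follows that $|\Delta(W_j)|\ge N-\eps$, and $W_j$
is taut.
\end{proof}

It remains to show that the fillings rule this out.

\subsection{The marked paths}\label{subsec:marked}

\begin{lemma}\label{lem:marked}
In a coloring of $G_k$ satisfying~\eqref{eq:range}, no marked path is
taut.
\end{lemma}

The proof compares the slack of a taut path with the slacks of the inner
paths of its filling. The rays forbid two arcs for the color of $x$, one
coming from $P$ and one from $Q$. Each arc covers roughly half of the
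circle. Their signs are chosen so that reversing the direction of travel
of $P$ or $Q$ leaves the corresponding arc nearly unchanged.

\begin{claim}\label{clm:filling}
Suppose that a face has been filled along $P$, and that $P$ is taut in a
coloring satisfying~\eqref{eq:range}. Then the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The paths $P$ and $Q$ travel in the same direction:
$\Delta(Q)=\Delta(P)$.
\item One of $P^*$ and $Q^*$ has slack at most $s(P)-(2-2\eps)$.
Consequently $s(P)\ge2-2\eps$.
\end{enumerate}
\end{claim}

\begin{proof}
Switch so that the signs are as in the definition of the filling. After
rotating and reflecting the circle, we may assume that $\phi(p_0)=0$ and
$\Delta(P)\in[N-\eps,N+\eps]$. Since $\Delta(Q)\equiv\Delta(P)$ and
$|\Delta(Q)|\le N+\eps$, we have
\[
 \Delta(Q)=\Delta(P)\qquad\text{or}\qquad\Delta(Q)=\Delta(P)-2N .
\]
Let $\alpha_i=\Delta(p_0\cdots p_i)$ and $\beta_i=\Delta(q_0\cdots q_i)$.
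These real numbers represent the colors of $p_i$ and $q_i$.

Put $h=2-\eps$, so that the rays have length $N-h$. The assumption
$\eps<2/3$ gives
\begin{equation}\label{eq:overlap}
 2+\eps<2h .
\end{equation}
Call a real number $c$ \emph{blocked} if the open interval $(c-h,c+h)$
contains no representative of $\phi(x)$. This property depends only on
$c$ modulo $2N$. By~\eqref{eq:displacement}, a negative ray to a vertex
$w$ blocks $\phi(w)$, and a positive ray to $w$ blocks $\phi(w)+N$. So,
for $i\in I$, the following numbers are blocked:
\[
 \alpha_i\ \ (i<k),\qquad
 \alpha_i-N\ \ (k<i<2k),\qquad
 \beta_i+N\ \ (0<i<k),\qquad
 \beta_i\ \ (i>k).
\]
A \emph{chain} is a sequence $c_0,\dots,c_t$ of blocked numbers in which
consecutive terms differ by at most $2+\eps$. By~\eqref{eq:overlap}, the
intervals $(c_j-h,c_j+h)$ of consecutive terms overlap. Hence
\emph{a chain from $c_0$ to $c_t$ excludes every representative of
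$\phi(x)$ from $(c_0-h,\,c_t+h)$.}

Let $(a,b)=(1,1)$ if $k$ is even, and $(a,b)=(0,2)$ if $k$ is odd. Put
$a'=a+2k-2$ and $b'=b+2k-2$. Then $a$ and $a'$ are the least and greatest
elements of $I\setminus\{2k\}$, while $b$ and $b'$ are the least and
greatest elements of $I\setminus\{0\}$. The subpath of $P$ from $p_a$ to
$p_{a'}$ omits just two edges, and so does the subpath of $Q$ from $q_b$
to $q_{b'}$. Therefore
\begin{equation}\label{eq:junction}
 |\alpha_{a'}-\alpha_a-\Delta(P)|\le2,\qquad
 |\beta_{b'}-\beta_b-\Delta(Q)|\le2 .
\end{equation}

Consider the sequence
\[
 \alpha_{k+1}-N,\ \dots,\ \alpha_{a'}-N,\ \ \alpha_a,\ \dots,\ \alpha_{k-1}.
\]
Here and below, the index changes in steps of $2$ within each of the two
blocks. Consecutive terms of one block differ by at most $2$. The two
terms at the junction differ by at most $2+\eps$, by~\eqref{eq:junction}
and because $|\Delta(P)-N|\le\eps$. So this sequence is a chain, and it
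excludes $(\alpha_{k+1}-N-h,\,\alpha_{k-1}+h)$. Consequently $\phi(x)$
has a representative $\xi$ with
\begin{equation}\label{eq:xi}
 \alpha_{k-1}+h\ \le\ \xi\ \le\ \alpha_{k+1}+N-h .
\end{equation}

For \textup{(i)}, suppose that $\Delta(Q)=\Delta(P)-2N$. Then
$|\Delta(Q)+N|\le\eps$, and~\eqref{eq:junction} shows that
\[
 \beta_{k-1}+N,\ \dots,\ \beta_b+N,\ \ \beta_{b'}+2N,\ \dots,\ \beta_{k+1}+2N
\]
is a chain. It excludes the interval
$J=(\beta_{k-1}+N-h,\,\beta_{k+1}+2N+h)$. Since $\Delta(Q)<0$, we have
$s(P)+s(Q)=4k-2N=2\eps$. Applying~\eqref{eq:initial} to both paths and
then using~\eqref{eq:overlap}, we obtain
\begin{align*}
 \alpha_{k-1}-\beta_{k-1}&\ge 2k-2-2\eps=N-(2+\eps)>N-2h,\\
 \alpha_{k+1}-\beta_{k+1}&\le 2k+2=N+(2+\eps)<N+2h .
\end{align*}
These inequalities say that $J$ contains both bounds in~\eqref{eq:xi}.
Hence $\xi\in J$, a contradiction.

For \textup{(ii)}, we now know that $\Delta(Q)=\Delta(P)$. Write
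$s=s(P)=s(Q)\le2\eps$. By~\eqref{eq:initial},
\begin{equation}\label{eq:window}
 \alpha_i,\ \beta_i\in[\,i-s,\ i\,]\qquad(0\le i\le2k).
\end{equation}
This time~\eqref{eq:junction} shows that
\[
 \beta_{k+1},\ \dots,\ \beta_{b'},\ \ \beta_b+N,\ \dots,\ \beta_{k-1}+N
\]
is a chain. It excludes $(\beta_{k+1}-h,\,\beta_{k-1}+N+h)$, which leaves
two cases.

\smallskip\noindent\emph{Case 1. $\xi\le\beta_{k+1}-h$.}
The ray from $x$ to $p_{k-1}$ is negative, so its displacement is
congruent to $\rho=\alpha_{k-1}-\xi+N$. We have $\rho\le N-h$
by~\eqref{eq:xi}. By~\eqref{eq:window},
\[
 \rho\ge\alpha_{k-1}-\beta_{k+1}+N+h\ge N-\eps-s>0 .
\]
Thus $\rho$ and the displacement of the ray both lie in $(-N,N)$, and
they are equal. Adding the last two edges of $P^*$ gives
\[
 \Delta(P^*)=\alpha_{k+1}-\xi+N\ge\alpha_{k+1}-\beta_{k+1}+N+h\ge N+h-s .
\]

\smallskip\noindent\emph{Case 2. $\xi\ge\beta_{k-1}+N+h$.}
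The ray from $x$ to $q_{k-1}$ is positive, so its displacement is
congruent to $\rho=\beta_{k-1}-\xi+2N$. We have $\rho\le N-h$ by the
assumption of this case. By~\eqref{eq:xi} and~\eqref{eq:window},
\[
 \rho\ge\beta_{k-1}-\alpha_{k+1}+N+h\ge N-\eps-s>0 .
\]
Again $\rho$ equals the displacement of the ray, and so
\[
 \Delta(Q^*)=\beta_{k+1}-\xi+2N\ge\beta_{k+1}-\alpha_{k+1}+N+h\ge N+h-s .
\]

\smallskip
In either case, one of the inner paths has slack at most
$2k-(N+h-s)=s-(2-2\eps)$. As slack is nonnegative, $s\ge2-2\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:marked}]
Suppose that $W_i$ is taut, so that $s(W_i)\le2\eps$. By
Claim~\ref{clm:filling}(ii), the filling along $W_i$ has an inner path
$W^*$ with
\[
 s(W^*)\le2\eps-(2-2\eps)=4\eps-2 .
\]
Since $4\eps-2\le2\eps$, the path $W^*$ is also taut. A face was filled
along $W^*$ in the second round, so Claim~\ref{clm:filling}(ii) applies
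again and gives $s(W^*)\ge2-2\eps$. Hence $2-2\eps\le4\eps-2$, which
contradicts $\eps<2/3$.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The order, girth, and negative girth of $G_k$ were determined in
Section~\ref{subsec:construction}. Suppose that $G_k$ has a circular
$r$-coloring with $r<(12k-4)/(6k-5)$. Enlarging the circle by a factor
greater than $1$ preserves both edge conditions, so we may assume
that~\eqref{eq:range} holds. Lemma~\ref{lem:frame} then provides a taut
marked path, contrary to Lemma~\ref{lem:marked}. Hence
\[
 \chic(G_k)\ge\frac{12k-4}{6k-5}
 =2+\frac1{k-5/6}>2+\frac1{k-1/2}=\frac{4k}{2k-1}.
\]

Finally, color the vertices of $C_{-2k}$ by $0,1,\dots,2k-1$ in cyclic
order, with the negative edge joining the last vertex to the first. This
is a rescaled coloring with $N=2k$, that is, a circular
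$\frac{4k}{2k-1}$-coloring. Circular colorings can be pulled back along
homomorphisms, so $G_k$ does not map to $C_{-2k}$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\paragraph{A smaller counterexample.}
The second round of fillings is not needed to refute
Conjecture~\ref{conj:NRS}. The graph $G_k'$ obtained after the first
round has $8k^2(k-1)+2$ vertices. In a coloring
satisfying~\eqref{eq:range}, Lemma~\ref{lem:frame} and
Claim~\ref{clm:filling}(ii) give a marked path whose slack lies between
$2-2\eps$ and $2\eps$. This forces $\eps\ge1/2$, and so
\[
 \chic(G_k')\ge\frac{8k-2}{4k-3}>\frac{4k}{2k-1}.
\]
For $k=2$, the graph $G_2'$ has $34$ vertices and gives the bound $14/5$
of~\cite{NW2023}. The graph $G_2$ has $82$ vertices and gives the bound
$20/7$ that follows from~\cite{WZ2026}.

\paragraph{The Jaeger--Zhang conjecture.}
Let $G$ be a planar graph of odd girth at least $4m+1$, and replace each
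edge by a path of length $2$ with exactly one negative edge. The result
is a signed bipartite planar graph of negative girth at least $4k-2$,
where $k=2m+1$. A homomorphism from it to $C_{-2k}$ places the vertices
of $G$ on a circle of length $8m+4$, with adjacent vertices at distance
at least $4m$. This is a circular $\frac{2m+1}{m}$-coloring of $G$, which
exists exactly when $G$ maps to $C_{2m+1}$.

Theorem~\ref{thm:main} closes this route to the Jaeger--Zhang conjecture
for every $m$, but it does not refute that conjecture. In the subdivided
graph, every cycle of length $2$ modulo $4$ is negative. For odd $k$, by
contrast, the rays to $p_0$ and $p_2$ in our filling lie on a positive
cycle of length $4k-2$.

\paragraph{The supremum.}
Let $f(k)$ be the supremum of $\chic$ over signed bipartite planar graphs
of negative girth at least $4k-2$. Conjecture~\ref{conj:NRS} would give
$f(k)\le2+1/(k-1/2)$. Naserasr~\cite{N2026} proved that every signed
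planar graph of negative girth at least $\ell\ge3$ has
$\chic<2\ell/(\ell-2)$. With Theorem~\ref{thm:main}, this yields
\[
 2+\frac1{k-5/6}\ \le\ f(k)\ \le\ 2+\frac1{k-1}\qquad(k\ge2).
\]
We have not determined $f(k)$, nor the exact value of $\chic(G_k)$.

\section*{Use of AI}
This paper was written by an AI system. No proof in it depends on a
computer calculation.

\end{document}
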